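\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\Sym}{\operatorname{Sym}_G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{The optimal fidelity of asymmetry conversion at every rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest rate at which symmetric dynamics can convert copies of one quantum state into copies of another with vanishing error is now known for all compact Lie groups. We determine how well the conversion can be done at \emph{every} rate. For any compact Lie group and any two finite-dimensional states, pure or mixed, such that the target has all the symmetries of the input, we show that the optimal fidelity of converting $N$ copies into $rN$ copies has a limit, and that this limit is a finite-dimensional maximization built from single-copy quantities. For Abelian groups no assumption on the states is needed. The main ingredient is a proof that Gaussian states maximize the overlap of two vectors with prescribed Gaussian marginals on two sets of quadratures which need not commute with each other. As applications, we obtain the conversion rate at any fixed error, show that any fixed error strictly increases the rate, and give closed formulas for two broad families of states.
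\end{abstract}

\maketitle

Imagine that one holds $N$ copies of a state which breaks some symmetry, and is asked to deliver $M$ copies of another state using only dynamics that respect this symmetry. If $M$ is too large, the request cannot be met faithfully. How close can one come? How many more copies can be delivered if a fixed error is acceptable? Cloning, the purification of noisy qubits and the distribution of clocks or gyroscopes among many parties \cite{BRS} are all instances of this problem, for particular groups and states.

Most of what is known concerns errors that vanish as $N\to\infty$. Following work on particular groups \cite{GS}, Marvian and Spekkens \cite{MS} showed that a reversible conversion between pure states must preserve the symmetry subgroup, the total covariance matrix $C_\g$ of the generators, and the total mean values of the generators in $[\g,\g]$. They conjectured that these conditions suffice for connected groups. Yamaguchi, Mitsuhashi, Shitara and Tajima \cite{YMST} proved the conjecture and found the optimal rate between any two pure states. Yamaguchi and Tajima \cite{YT} then found the optimal rate $R(\rho\to\sigma)$ between any two mixed states, in terms of a one-parameter family of Fisher information matrices (see also Refs.~\cite{Marvian,KM}).

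Beyond this rate, the optimal error has been found in special cases. These include universal cloning of pure states \cite{Werner}, purification of qubits \cite{KW01}, purification and dilution of mixed qubits in trace norm \cite{BGA}, and recently cloning of mixed qudits \cite{FW}; see also Ref.~\cite{CY} for some pure clock and spin states. In these problems the large-$N$ limit splits into independent one-mode problems. For a general group and general states there is no such splitting, and the group displaces the limiting modes only along some directions of phase space. To our knowledge the optimal error was not known even for general mixed states under $U(1)$.

In this article we find the limiting optimal fidelity at every rate, for all compact Lie groups and under the same condition on the two states as in the rate formula of Ref.~\cite{YT}. The number $R(\rho\to\sigma)$ is one point of the resulting curve, the point where it drops below one. We first state and interpret the results. Complete proofs follow the conclusion.

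Let $G$ be a compact Lie group with Lie algebra $\g$, and let $U_A$ and $U_B$ be continuous unitary representations on finite-dimensional systems $A$ and $B$. For $\xi\in\g$ we write $U_A(e^{\xi})=e^{iL_A(\xi)}$, for a state $\rho$ of $A$ we write $\rho_g=U_A(g)\rho U_A(g)^\dag$, and similarly for a state $\sigma$ of $B$. A channel from $A^{N}$ to $B^{M}$ is \textbf{G-covariant} if it intertwines the collective actions of $G$. We study
\begin{equation}
F_{N,M}\equiv\max_{\mathcal{E}\ \text{G-cov}}\Fid\big(\mathcal{E}(\rho^{\otimes N}),\sigma^{\otimes M}\big),
\end{equation}
where $\Fid(\tau,\tau')=\|\sqrt{\tau}\sqrt{\tau'}\|_1$. The subgroup that fixes $\rho$ is denoted by $\Sym(\rho)$. We leave aside the trivial case in which $\sigma$ is maximally mixed.

The answer involves Gaussian states of finitely many bosonic modes. Let $x_1,\dots,x_{2m}$ be the quadratures of $m$ modes, with $[x_\alpha,x_\beta]=iJ_{\alpha\beta}$. We write $\gamma_V$ for the centered Gaussian state with $\langle x_\alpha x_\beta\rangle=(V+\frac i2J)_{\alpha\beta}$, where $V$ is real and symmetric.

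The target $\sigma=\sum_js_j|j\rangle\langle j|$ has one mode for each pair $(j,l)$ with $s_j>s_l$. To this pair we attach the observables $(f_{jl}+f_{jl}^\dag)/\sqrt2$ and $(f_{jl}-f_{jl}^\dag)/(i\sqrt2)$, where $f_{jl}=|j\rangle\langle l|/\sqrt{s_j-s_l}$. Listing them all as $b_1,\dots,b_{2m}$, we have
\begin{equation}
\tr(\sigma b_\alpha b_\beta)=(V_\sigma+\tfrac i2J)_{\alpha\beta},
\end{equation}
where $\gamma_{V_\sigma}$ is the product of thermal states with mean occupations $\bar n_{jl}=s_l/(s_j-s_l)$. Along $e^{\theta\xi}$, the mean of $b_\alpha$ starts to change at the speed $\Delta_\alpha(\xi)\equiv i\tr(\sigma[b_\alpha,L_B(\xi)])$.

We call a list $a=(a_1,\dots,a_{2m})$ of observables of one copy of $A$ \textbf{unbiased} if it responds in the same way, that is, if for all $\alpha$ and all $\xi\in\g$,
\begin{equation}\label{unb}
\tr(\rho a_\alpha)=0,\qquad i\tr(\rho[a_\alpha,L_A(\xi)])=\Delta_\alpha(\xi).
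\end{equation}
Its \textbf{noise matrix} is $Z(a)_{\alpha\beta}\equiv\tr(\rho a_\alpha a_\beta)$. We define the \textbf{fidelity curve} of the pair $(\rho,\sigma)$ by
\begin{equation}\label{curve}
\cF(r)\equiv\max_{a,V}\big\{\Fid(\gamma_V,\gamma_{V_\sigma}):\,V+\tfrac i2J\ge rZ(a)\big\},
\end{equation}
where $a$ is unbiased and $V$ is real and symmetric. If there is no unbiased list we put $\cF(r)=0$. The constraints define a convex set, and the objective is an explicit function of $V$ \cite{BBP}. For a pure target it is $\det(V+\frac12I)^{-1/4}$.

\begin{theorem}\label{main}
Let $N\to\infty$ and $M/N\to r\in(0,\infty)$. If $\Sym(\rho)\subseteq\Sym(\sigma)$, then
\begin{equation}\label{limit}
\lim F_{N,M}=\cF(r).
\end{equation}
More generally, let $k\le\infty$ be the number of distinct states $\sigma_h$ with $h\in\Sym(\rho)$. Every limit point of $F_{N,M}$ lies between $\cF(r)/\sqrt k$ and $\min\{\cF(r),1/\sqrt k\}$. If $G$ is Abelian, then $\lim F_{N,M}=\cF(r)/\sqrt k$.
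\end{theorem}

How should one read Eq.~(\ref{curve})? Ref.~\cite{MS} distinguishes an information-theoretic and a constrained-dynamical view of asymmetry, and each explains one half of the theorem. In the first view, $\rho_g^{\otimes N}$ carries an unknown group element which must be rewritten into the output. A small fraction of the copies locates $g$ to within $O(N^{-1/2})$. The remaining information sits in the collective fluctuations of the $a_\alpha$. We amplify these by $\sqrt r$, add noise until they obey the canonical commutation relations, and swap them with the fluctuations of the $b_\alpha$ in freshly prepared copies of the target. The constraint in Eq.~(\ref{curve}) says that the added noise is physical. It is the constraint in Holevo's bound for parameter estimation \cite{Holevo}, with the extra term $\frac i2J$ because the output is quantum. This half of the proof follows the estimate-and-convert strategy of Refs.~\cite{YMST,YT} and rests on local asymptotic normality \cite{LAN,YT}.

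The main difficulty is to show that no other channel does better. Here we use the dynamical view. Purify both the output of a covariant channel and the target. The conservation laws fix the statistics of the total generators in the first vector, jointly with those of the system that purifies the input. The statistics of the $b_\alpha$ are fixed in the second vector. Both become Gaussian for large $N$, but the two families of observables do not commute, and nothing forces the vectors themselves to be Gaussian. The next lemma shows that non-Gaussian vectors give no advantage.

A \textbf{Weyl system} over a finite-dimensional real space with an antisymmetric form $\Omega$ is a strongly continuous family of unitaries $W(z)=e^{iX(z)}$ with $W(z)W(z')=e^{-i\Omega(z,z')/2}W(z+z')$. A centered Gaussian state is specified by its two-point matrix $\Gamma(z,z')=\langle X(z)X(z')\rangle$, which can be any $\Gamma\ge0$ with $\im\Gamma=\Omega/2$. We say that a vector $\Psi$ is \textbf{dominated} by a state $\omega$ on a subspace $\cS$ if $\|w\Psi\|^2\le\omega(w^\dag w)$ for every linear combination $w$ of the $W(s)$, $s\in\cS$. This holds in particular if $\omega$ is the marginal of $\Psi$.

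\begin{lemma}\label{gauss}
Consider a Weyl system over $\cS\oplus\cT$, where $(\cT,\Omega)=(\mathbb{R}^{2m},J)$ and $\Omega$ is otherwise arbitrary. Let $\Psi_1$ and $\Psi_2$ be dominated by centered Gaussian states $\omega_1$ on $\cS$ and $\omega_2$ on $\cT$ respectively, and let $c=|\langle\Psi_1|\Psi_2\rangle|>0$. Then some centered Gaussian state on $\cS\oplus\cT$ has the marginal $\omega_1$ on $\cS$, and a marginal $\gamma_V$ on $\cT$ with $\Fid(\gamma_V,\omega_2)\ge c$.
\end{lemma}

The lemma is in the spirit of Lieb's theorem on Gaussian maximizers \cite{Lieb} and of the Gaussian Uhlmann theorem \cite{Falco}, in which the two marginals refer to the same modes. We use neither result. The proof starts from a dual bound of the kind found by Alberti for the fidelity and by Berta and Tomamichel for the fidelity of recovery \cite{dual}.

We now turn to consequences, assuming throughout that $\Sym(\rho)\subseteq\Sym(\sigma)$. By Theorem~\ref{main}, the optimal rate at a required fidelity $F_0$ is $\sup\{r:\cF(r)\ge F_0\}$. For $F_0=1$ this is the rate $R(\rho\to\sigma)$ of Ref.~\cite{YT}, where a semidefinite formulation is also given. The rest of the curve behaves as follows:
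\emph{If the orbit of $\sigma$ has dimension $D\ge1$, then $\cF$ is positive, continuous and nonincreasing, it tends to $1$ as $r\to0$, and}
\begin{equation}\label{tail}
\cF(r)^2=\Theta(r^{-D/2})\qquad(r\to\infty).
\end{equation}
Hence for every $0<F_0<1$ the optimal rate is finite and strictly larger than $R(\rho\to\sigma)$, even if the latter is zero. In other words, the strong converse fails for every such pair. This is unlike bipartite pure-state entanglement, where a fixed error does not change the rate.

For pure states $\psi$ and $\phi$, the whole curve is determined by the quantities identified in Ref.~\cite{MS}, namely $C_\g$ and the means of the generators in $[\g,\g]$. When these means vanish, as they do for every Abelian group, we can carry out the maximization:
\emph{Suppose that the generators in $[\g,\g]$ have zero mean in both $\psi$ and $\phi$. Let $\lambda_1,\dots,\lambda_D$ be the nonzero eigenvalues of $C_\g(\psi)^{-1}C_\g(\phi)$, with the inverse taken on the support. Then}
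\begin{equation}\label{pure}
\cF(r)^2=\prod_{j=1}^D\frac{2\sqrt{y_j}}{1+y_j},\qquad y_j=\max\{1,r\lambda_j\}.
\end{equation}
The vanishing-error rate depends only on the largest $\lambda_j$, whereas each of them affects the fidelity curve.

Our second example concerns mixed states:
\emph{Let $G=U(d)$ act on $\mathbb{C}^d$, and let $\rho=\mathrm{diag}(p_j)$ and $\sigma=\mathrm{diag}(s_j)$, where $p_j=p_l$ implies $s_j=s_l$. Then}
\begin{equation}\label{qudit}
\cF(r)=\prod_{s_j>s_l}\frac{1}{\sqrt{(n_{jl}+1)(\bar n_{jl}+1)}-\sqrt{n_{jl}\bar n_{jl}}},
\end{equation}
\emph{where, with $\kappa_{jl}=r(s_j-s_l)/(p_j-p_l)^2$,}
\begin{equation}
n_{jl}=\max\{\bar n_{jl},\ \kappa_{jl}p_l,\ \kappa_{jl}p_j-1\}.
\end{equation}
This covers purification, dilution and reordering of the spectrum in any dimension and for any rank, as well as cloning ($s=p$), for which see Ref.~\cite{FW}. Known results provide checks. For cloning of pure states it gives $\cF^2=r^{1-d}$ when $r\ge1$, the limit of Werner's formula \cite{Werner}. For a qubit with Bloch length $\lambda$ and a pure target it gives
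\[
\cF(r)^2=\frac{2\lambda^2}{\max\{2\lambda^2+r(1-\lambda),\ r(1+\lambda)\}},
\]
the curve of Keyl and Werner \cite{KW01}. For two mixed qubits, the largest $r$ with $n_{jl}=\bar n_{jl}$ is the rate of Kazi and Marvian \cite{KM}.

In conclusion, we have extended the asymptotic theory of asymmetry from the optimal rate to the full trade-off between rate and fidelity. Two questions remain. When $G$ is non-Abelian, $1<k<\infty$ and $\cF(r)<1$, we have determined the fidelity only to within a factor $\sqrt k$. Also, our proofs give no estimate of the speed of convergence in Eq.~(\ref{limit}).

\bigskip
\textbf{Appendix A: Proof of Lemma \ref{gauss}.}
Call a nonzero operator on $L^2(\mathbb{R}^\ell)$ \emph{Gaussian} if its integral kernel is a multiple of $e^{-Q}$, where $Q$ is a complex quadratic form with positive definite real part. Equivalently, it equals $\int f(z)W(z)\,dz$ for a function $f$ of the same type. We use the following standard facts \cite{Folland,Holevo}. The class is closed under adjoints, under multiplication by Gaussian operators on some or all of the modes and by metaplectic unitaries, and under multiplication by $e^{\theta X(z)^2}$ for small real $\theta$. Its positive elements are the multiples of centered Gaussian states. By Williamson's theorem each of these is metaplectically equivalent to a multiple of a product of thermal states. Its eigenvalues are therefore $\lambda\prod_{j=1}^\ell t_j^{n_j}$, with $t_j\in[0,1)$ and $n_j=0,1,\dots$, and its positive powers are Gaussian. Finally, $V\mapsto\gamma_V$ is continuous in trace norm, and
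\begin{equation}\label{overlap}
\tr(\gamma_V\gamma_{V'})=\det(V+V')^{-1/2}.
\end{equation}
For a fixed centered Gaussian state $\omega$, H\"older's inequality then gives
\begin{equation}\label{holder}
\Fid(\gamma_V,\omega)^2\le\tr(\gamma_V\sqrt\omega)\tr\sqrt\omega=\frac{\mathrm{const}}{\sqrt{\det(V+V')}}
\end{equation}
with a fixed $V'>0$. So $V$ stays bounded whenever this fidelity stays away from zero.

In Steps 1--4 we assume that $\Omega$ is nondegenerate on $\cS$ and on $\cS\oplus\cT$, and we write $2\ell=\dim(\cS\oplus\cT)$. By the Stone--von Neumann theorem, the Weyl system is a multiple of the irreducible one on $\cH=L^2(\mathbb{R}^\ell)$. The modes of $\cS$ form a tensor factor $\cH_1$ of $\cH$. Those of $\cT$ form a factor $\cH_2$, in general for a different factorization.

\emph{Step 1: a dual bound.} For $i=1,2$ consider all decompositions
\begin{equation}
\omega_i=A_i\nu_iA_i^\dag,
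\end{equation}
where $A_i$ and $\nu_i\ge0$ are Gaussian operators on $\cH_i$. One example is $A_i=\omega_i^{1/4}$, $\nu_i=\omega_i^{1/2}$. Put $\tau_i=\tr\nu_i$, and let $K=A_1^\dag A_2$, acting on $\cH$. If $A_1^\dag=\int_\cS f_1W$ and $A_2=\int_\cT f_2W$, then
\[
K=\iint f_1(s)f_2(t)e^{-i\Omega(s,t)/2}\,W(s+t)\,ds\,dt .
\]
Thus $K$ is Gaussian, and the Plancherel formula gives
\begin{equation}\label{planch}
\|K\|_2=c_0\|A_1\|_2\|A_2\|_2
\end{equation}
with a constant $c_0>0$. Here $\|A_i\|_2$ is the Hilbert--Schmidt norm on $\cH_i$, and the identity holds for all Hilbert--Schmidt $A_i$.

Domination says that the reduced operator of $\Psi_i$ on $\cH_i$ is at most $A_i\nu_iA_i^\dag$. Regard $\Psi_i$ as a Hilbert--Schmidt operator with values in $\cH_i$. By Douglas' lemma \cite{Douglas} it equals $A_i\sqrt{\nu_i}$ times a contraction. Hence $\Psi_i=A_i\Psi_i'$ with $\|\Psi_i'\|^2\le\tau_i$, and
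\begin{equation}\label{weak}
c^2\le\tau_1\tau_2\lambda,\qquad\lambda\equiv\|K\|^2 .
\end{equation}

\emph{Step 2: a smoothed bound has a minimizer.} Fix an integer $q\ge1$ and set
\begin{equation}
D_q=\tau_1\tau_2\big[\tr(K^\dag K)^q\big]^{1/q}.
\end{equation}
Rescaling $A_i$ against $\nu_i$ leaves $D_q$ unchanged, and so does $(A_i,\nu_i)\to(A_iu^\dag,u\nu_iu^\dag)$ for metaplectic $u$. We may therefore assume that $\|A_i\|_2=1$ and that $\nu_i/\tau_i$ is a product of thermal states. Note that $\tau_i\ge\tr(\nu_iA_i^\dag A_i)=1$.

Let $\lambda\prod_jt_j^{n_j}$ be the eigenvalues of $K^\dag K$. Since $1-t^q\le q(1-t)$,
\[
\tr(K^\dag K)^q=\frac{\lambda^q}{\prod_j(1-t_j^q)}\ge q^{-\ell}\lambda^{q-1}\tr K^\dag K .
\]
Together with Eqs.~(\ref{planch}) and (\ref{weak}), this gives
\[
D_q^{\,q}\ge q^{-\ell}c_0^2\,c^{2(q-1)}\,\tau_1\tau_2 .
\]
So $\tau_1$ and $\tau_2$ are bounded along a minimizing sequence.

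The states $\nu_i/\tau_i$ and $A_i^\dag A_i$ have overlap $1/\tau_i$, and the covariance matrix of the first is at least $I/2$. By Eq.~(\ref{overlap}), both covariance matrices are bounded. Also $\omega_i\le\tau_iA_iA_i^\dag$, so $\tr(\omega_iA_iA_i^\dag)\ge\tr(\omega_i^2)/\tau_i$, which bounds the covariance matrix of $A_iA_i^\dag$. The kernel of $A_i$ is thus a normalized Gaussian wave function whose two marginals have bounded covariance, so its own covariance matrix is bounded. Along a subsequence, $A_i$ converges in Hilbert--Schmidt norm and $\nu_i$ in trace norm, with Gaussian limits. By Eq.~(\ref{planch}), $K$ converges in Hilbert--Schmidt norm. The limit is a decomposition that minimizes $D_q$.

\emph{Step 3: stationarity.} At the minimizer, define the Gaussian states
\[
\mu_1=\frac{(KK^\dag)^q}{\tr(K^\dag K)^q},\qquad\mu_2=\frac{(K^\dag K)^q}{\tr(K^\dag K)^q}.
\]
Let $X=X(s)$ with $s\in\cS$. For small real $\theta$, the substitution
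\[
A_1\to A_1e^{\theta X^2},\qquad\nu_1\to e^{-\theta X^2}\nu_1e^{-\theta X^2}
\]
gives another decomposition of $\omega_1$ and sends $K$ to $e^{\theta X^2}K$. In a representation where $X$ is a position coordinate, all the traces involved are Gaussian integrals, which we may differentiate under the integral sign. At $\theta=0$,
\[
0=\frac12\frac{d}{d\theta}\log D_q=\tr(\mu_1X^2)-\frac{\tr(\nu_1X^2)}{\tau_1}.
\]
A centered Gaussian state is determined by its variances, so the marginal of $\mu_1$ on $\cH_1$ is $\nu_1/\tau_1$. In the same way, the marginal of $\mu_2$ on $\cH_2$ is $\nu_2/\tau_2$. Consequently $\eta_i\equiv\tau_iA_i\mu_iA_i^\dag$ is a centered Gaussian state on $\cH$ whose marginal on $\cH_i$ is exactly $\omega_i$.

\emph{Step 4: the overlap.} Let $K=u|K|$ be the polar decomposition, so that $\mu_1=u\mu_2u^\dag$. The operators $Y_1=\sqrt{\tau_1}A_1u\sqrt{\mu_2}$ and $Y_2=\sqrt{\tau_2}A_2\sqrt{\mu_2}$ satisfy $Y_iY_i^\dag=\eta_i$. By Uhlmann's theorem,
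\begin{align*}
\Fid(\eta_1,\eta_2)&\ge\tr(Y_1^\dag Y_2)=\sqrt{\tau_1\tau_2}\,\tr(\mu_2|K|)\\
&=\sqrt{\tau_1\tau_2\lambda}\,\prod_{j=1}^\ell\frac{1-t_j^q}{1-t_j^{q+1/2}} .
\end{align*}
Since $(1-t^q)/q$ decreases with $q$, each factor of the product is at least $2q/(2q+1)$. Let $\gamma_V$ be the marginal of $\eta_1$ on $\cH_2$. Monotonicity of the fidelity and Eq.~(\ref{weak}) give
\begin{equation}\label{almost}
\Fid(\gamma_V,\omega_2)\ge c\Big(\frac{2q}{2q+1}\Big)^{\ell}.
\end{equation}

\emph{Step 5: general $\Omega$.} If $\dim\cS$ is odd, add a direction with $X=0$. Let $W_0$ be the irreducible Weyl system over $\cS$ for a standard symplectic form $J_0$. Replace $W(s+t)$ by $W(s+t)\otimes W_0(\sqrt\epsilon\,s)$ and $\Psi_i$ by $\Psi_i\otimes|\mathrm{vac}\rangle$. The overlap and $\omega_2$ are unchanged. The $\cS$ block of $\Omega$ gains $\epsilon J_0$, and the two-point matrix of $\omega_1$ gains $\epsilon(I+iJ_0)/2$. Domination persists, as one sees by expanding the new factor in an orthonormal basis. The determinants of the new form on $\cS$ and on $\cS\oplus\cT$ are polynomials in $\epsilon$ with leading coefficient $1$, so Steps 1--4 apply for all small $\epsilon>0$.

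Now let $\epsilon\to0$ and $q\to\infty$, and consider the two-point matrix $\Gamma\ge0$ of $\eta_1$. Its $\cS$ block converges to the two-point matrix of $\omega_1$. Its $\cT$ block is bounded by Eqs.~(\ref{holder}) and (\ref{almost}). By positivity $\Gamma$ is bounded, and any limit point defines the required state. \hfill$\square$

\bigskip
\textbf{Appendix B: The upper bounds in Theorem \ref{main}.}
Write $H=\Sym(\rho)$, and $o^{[n]}=n^{-1/2}\sum_{i=1}^no^{(i)}$ for the fluctuation of an observable $o$ over $n$ copies. Pass to a subsequence along which $F_{N,M}\to c$. We may assume that $c>0$.

\emph{Step 1: two vectors.} Let $A'$ be a system of dimension $\operatorname{rank}\rho$. We identify vectors of $AA'$ with operators from the support of $\rho$ into the space of $A$, so that operators on $A'$ act by right multiplication. Then $|\rho\rangle\equiv\sqrt\rho$ purifies $\rho$. Let $h\in H$ act on $A'$ by right multiplication with $U_A(h)^\dag$. The joint action of $H$ on $AA'$ fixes $|\rho\rangle$.

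An optimal channel has a Stinespring isometry from $A^N$ to $B^ME$ that intertwines the representations of $G$ \cite{KW99}. Building it from the square root of the invariant Choi operator, we can take the representation on $E$ to be $\overline{U}_B^{\otimes M}\otimes U_A^{\otimes N}$. Let $\Psi_N$ be the image of $|\rho\rangle^{\otimes N}$. By Uhlmann's theorem the same space contains a purification $\Phi_N$ of $\sigma^{\otimes M}$ with $\langle\Psi_N|\Phi_N\rangle=F_{N,M}$.

Let $\cS$ be the space of pairs $s=(\xi,y)$, where $\xi\in\g$ and $y$ is an observable of $A'$ with zero mean. If $G$ is Abelian, we admit only $H$-invariant $y$. Let $\cT=\mathbb{R}^{2m}$. For $z=(\xi,y,t)$ define
\[
X_N(z)=\frac{L_{B^ME}(\xi)-N\langle L_A(\xi)\rangle_\rho}{\sqrt N}+y^{[N]}+(t\cdot b)^{[M]},
\]
where $L_{B^ME}$ is the total generator on $B^ME$, and put $\Omega_N(z,z')=-i[X_N(z),X_N(z')]$. The operator $X_N(z)$ is a sum of $O(N)$ one-site terms of norm $O(N^{-1/2})$. Hence $\Omega_N$ is bounded uniformly in $N$, and its commutators with the $X_N$ and the $\Omega_N$ vanish in norm. The Baker--Campbell--Hausdorff formula, applied site by site, gives
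\begin{equation}\label{bch}
e^{iX_N(z)}e^{iX_N(z')}=e^{-\frac i2\Omega_N(z,z')}e^{iX_N(z+z')}+o(1)
\end{equation}
in operator norm.

The isometry intertwines $X_N(s)$ with $o_s^{[N]}$, where $o_s=L_A(\xi)-\langle L_A(\xi)\rangle_\rho+y$. Put $v(s)=o_s|\rho\rangle$, and define an antisymmetric form by
\begin{gather*}
\Omega(s,s')=2\im\langle v(s)|v(s')\rangle,\\
\Omega(s,t)=\sqrt r\;t\cdot\Delta(\xi),\qquad\Omega(t,t')=t^TJt' .
\end{gather*}
By the law of large numbers, $[\Omega_N(s,s')-\Omega(s,s')]\Psi_N\to0$. By the central limit theorem,
\begin{equation}\label{clt}
\begin{split}
\langle\Psi_N|e^{iX_N(s)}|\Psi_N\rangle&\to e^{-\|v(s)\|^2/2},\\
\langle\Phi_N|e^{iX_N(t)}|\Phi_N\rangle&\to e^{-t^TV_\sigma t/2}.
\end{split}
\end{equation}
These are the characteristic functions of the Gaussian state $\omega_1$ with two-point matrix $\langle v(s)|v(s')\rangle$, and of $\omega_2=\gamma_{V_\sigma}$.

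\emph{Step 2: an exact Weyl system.} Take the ultraproduct of the Hilbert spaces along a free ultrafilter. Its vectors are bounded sequences modulo null sequences, and its inner product is the limit along the ultrafilter. The sequences $\Psi_N$, $\Phi_N$, $e^{iX_N(z)}$ and $\Omega_N(z,z')$ define vectors $\Psi$ and $\Phi$ with overlap $c$, unitaries $W(z)$, and bounded operators $\hat\Omega(z,z')$. The $\hat\Omega$ are bilinear in $z,z'$ and commute with each other and with all the $W$. Equation~(\ref{bch}) becomes exact.

For each observable $o$ of $B$, the averages $M^{-1}\sum_io^{(i)}$ define an operator $\bar o$ that commutes with all $W$ and $\hat\Omega$. Let $Q$ project onto the joint eigenspace on which $\bar o=\tr(\sigma o)$ for every $o$. Then $Q\Phi=\Phi$. For $t\in\cT$ the operator $\hat\Omega(z,t)$ is itself such an average, and it equals $\Omega(z,t)$ on the range of $Q$.

Let $P_\cT$ project onto the closed subspace of vectors $\chi$ for which $t\mapsto W(t)\chi$ is continuous on $\cT$. Let $P_\cS$ project onto the vectors for which $s\mapsto W(s)\chi$ is continuous on $\cS$ and $\hat\Omega(s,s')\chi=\Omega(s,s')\chi$ for all $s,s'\in\cS$. Because $W(z')W(z)=W(z)e^{-i\hat\Omega(z',z)}W(z')$, both subspaces are invariant under all $W$ and $\hat\Omega$. They are also invariant under any bounded operator that commutes with all $W$ and $\hat\Omega$. Hence $Q$, $P_\cS$ and $P_\cT$ commute with each other and with all $W$. By Eqs.~(\ref{bch}) and (\ref{clt}), $P_\cS\Psi=\Psi$ and $P_\cT\Phi=\Phi$.

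On the range of $P=QP_\cS P_\cT$, the $W(z)$ form a Weyl system for $\Omega$, and $\langle P\Psi|P\Phi\rangle=\langle\Psi|\Phi\rangle=c$. For $w$ in the span of the $W(s)$ we have $\|wP\Psi\|^2\le\|w\Psi\|^2=\omega_1(w^\dag w)$. So $P\Psi$ is dominated by $\omega_1$ on $\cS$, and likewise $P\Phi$ is dominated by $\omega_2$ on $\cT$.

\emph{Step 3: the factor $k$.} The action of $h\in H$ on $B^MEA'^N$ defines a unitary that fixes $\Psi$. It conjugates $Q$ into the analogous projection for $\sigma_h$. This produces $k$ mutually orthogonal projections, so
\begin{equation}\label{sectors}
k\,\|Qw\Psi\|^2\le\|w\Psi\|^2
\end{equation}
for every $w$ that commutes with these unitaries. Taking $w=I$ gives $c\le\|Q\Psi\|\le1/\sqrt k$. In particular, $c>0$ is possible only if $k<\infty$. If $G$ is Abelian, every $W(s)$ commutes with the action of $H$, and Eq.~(\ref{sectors}) shows that even $\sqrt k\,P\Psi$ is dominated by $\omega_1$.

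\emph{Step 4: a feasible pair $(a,V)$.} Lemma~\ref{gauss} provides a matrix $\Gamma\ge0$ with $\im\Gamma=\Omega/2$, with $\cS$ block $\langle v(s)|v(s')\rangle$, and with $\cT$ block $V+\frac i2J$. Moreover $\Fid(\gamma_V,\gamma_{V_\sigma})$ is at least $c$, and at least $\sqrt k\,c$ if $G$ is Abelian. It remains to find an unbiased $a$ with $V+\frac i2J\ge rZ(a)$.

Write $\Gamma$ as a Gram matrix in which $s\in\cS$ is represented by $v(s)$. Project the vector representing the $\alpha$th basis element of $\cT$ onto the complex span of the $v(s)$, and call the result $\sqrt r\,u_\alpha$. Then $\langle\rho|u_\alpha\rangle=0$, and
\begin{gather}
V+\tfrac i2J\ge r\big(\langle u_\alpha|u_\beta\rangle\big)_{\alpha\beta},\label{gram}\\
2\im\langle v(\xi,y)|u_\alpha\rangle=\Delta_\alpha(\xi).\label{resp}
\end{gather}
Setting $\xi=0$ and using $\langle\rho|u_\alpha\rangle=0$, we see that $\tr(y\sqrt\rho\,u_\alpha)$ is real for every Hermitian $y$ on the support of $\rho$. So $\sqrt\rho\,u_\alpha$ is Hermitian on that support. (In the Abelian case the $v(s)$, and hence the $u_\alpha$, are $H$-invariant, so invariant $y$ suffice.) The compression of $u_\alpha\rho^{-1/2}$ to the support is then Hermitian as well. Therefore $u_\alpha\rho^{-1/2}$ extends to an observable $a_\alpha$ of $A$, and $u_\alpha=a_\alpha|\rho\rangle$. Equation~(\ref{resp}) now says that $a$ is unbiased, and Eq.~(\ref{gram}) says that $V+\frac i2J\ge rZ(a)$. Hence $c\le\cF(r)$, and $c\le\cF(r)/\sqrt k$ if $G$ is Abelian. \hfill$\square$

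\bigskip
\textbf{Appendix C: The lower bound in Theorem \ref{main}.}
Steps 1--3 are a form of local asymptotic normality, which was established for arbitrary unitary orbits in Ref.~\cite{YT}. We include a short proof of the version we need. Assume that $k<\infty$, let $(a,V)$ be feasible in Eq.~(\ref{curve}), and suppose for now that $n$ input copies are available, with $M/n\to r$.

\emph{Step 1: swapping fluctuations with modes.} Let $e$ be a unit vector of a finite-dimensional space. By matching occupation numbers, identify the symmetric subspace of $n$ copies with the part of the Fock space over $e^\perp$ that has at most $n$ particles. The binomial expansion shows that if $e_n=e+v/\sqrt n+o(n^{-1/2})$ are unit vectors, with $v\perp e$, then up to phases $e_n^{\otimes n}$ converges to the coherent state $|v\rangle$.

For an observable $o$ with $\langle e|o|e\rangle=0$, the identification gives the Holstein--Primakoff form
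\[
o^{[n]}=\Big[\hat a^\dag(oe)\sqrt{1-\hat n/n}+\text{h.c.}\Big]+n^{-1/2}\hat o .
\]
Here $\hat a^\dag$ is the creation operator, $\hat n$ is the particle number, and $\hat o$ is the second quantization of the compression of $o$ to $e^\perp$. Extend $o^{[n]}$ by zero to the whole Fock space. On finite-particle vectors it converges to the field $\varphi(o)=\hat a^\dag(oe)+\hat a(oe)$. In the state $|v\rangle$ these fields are Gaussian, with means $2\re\langle oe|v\rangle$ and centered two-point function $\langle e|oo'|e\rangle$.

Suppose that such observables $o_1,\dots,o_{2m}$ satisfy $\langle e|[o_\alpha,o_\beta]|e\rangle=iJ_{\alpha\beta}$, so that the $\varphi(o_\alpha)$ are the quadratures of $m$ modes. Couple the $n$ copies to $m$ external modes by
\begin{equation}
S_n=\exp\Big(-\frac{i\pi}{2}\sum_{\alpha\beta}J_{\alpha\beta}\,o_\alpha^{[n]}\otimes x_\beta\Big).
\end{equation}
The generators converge on finite-particle vectors. These vectors are analytic for each generator and for the limit, so they form a common core. Thus $S_n\to S$ and $S_n^\dag\to S^\dag$ strongly \cite{RS}, where $S$ is the beam splitter with $S^\dag x_\alpha S=\varphi(o_\alpha)$ and $S^\dag\varphi(o_\alpha)S=-x_\alpha$. So $S$ moves the state of the fields to the external modes, and $S^\dag$ moves the state of the external modes to the fields.

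\emph{Step 2: reading the input.} The matrix $V+\frac i2J-rZ(a)$ is the Gram matrix of vectors $w_\alpha$, which we take in an ancilla and orthogonal to a state $|0\rangle$. Apply Step 1 to
\[
e=|\rho\rangle|0\rangle,\qquad o_\alpha=\sqrt r\,a_\alpha+|w_\alpha\rangle\langle0|+|0\rangle\langle w_\alpha| ,
\]
for which $\langle e|o_\alpha o_\beta|e\rangle=(V+\frac i2J)_{\alpha\beta}$. Let $\mathcal{R}_n$ be the channel that appends $n$ ancillas and $m$ modes in the vacuum, applies $S_n$, and keeps the modes. It does not act on $A'$.

Let $\xi_n\to\xi$ and $g_n=e^{\xi_n/\sqrt n}$. Up to phases, $(U_A(g_n)e)^{\otimes n}\to|v\rangle$ with $v=i(L_A(\xi)-\langle L_A(\xi)\rangle_\rho)e$. By Eq.~(\ref{unb}), the means of the fields are $\sqrt r\Delta_\alpha(\xi)$. Writing a tilde for the displacement by $\sqrt r\Delta(\xi)$, we obtain
\begin{equation}\label{read}
\big\|\mathcal{R}_n(\rho_{g_n}^{\otimes n})-\tilde\gamma_V\big\|_1\to0 .
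\end{equation}

\emph{Step 3: writing the output.} Apply Step 1 to $M$ copies of $e=\sum_j\sqrt{s_j}|jj\rangle_{BB'}$, with $o_\alpha=b_\alpha$. Let $\mathcal{W}_M$ be the channel that takes $m$ modes, appends $\sigma^{\otimes M}$, applies $S_M^\dag$, and keeps $B^M$. We claim that
\begin{equation}\label{write}
\big\|\mathcal{W}_M(\tilde\gamma_{V_\sigma})-\sigma_{g_n}^{\otimes M}\big\|_1\to0 .
\end{equation}
Let primes denote the same matrices acting on $B'$, and let $\mathfrak{h}$ be the span of the $|jl\rangle$ with $s_j\ne s_l$. Extending $\varphi$ complex-linearly, we have
\[
\varphi(f_{jl})=\frac{\sqrt{s_j}\,\hat a(|lj\rangle)+\sqrt{s_l}\,\hat a^\dag(|jl\rangle)}{\sqrt{s_j-s_l}},
\]
and $\varphi(f'_{jl})$ is the same with $|jl\rangle$ and $|lj\rangle$ exchanged. This is a two-mode squeezing transformation. So the $\varphi(b_\alpha)$ and $\varphi(b'_\alpha)$ together are a complete set of quadratures for the Fock space over $\mathfrak{h}$.

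Let $L_B^0$ be the part of $L_B$ that is block diagonal in the eigenspaces of $\sigma$. The vector $U_B(g_n)e^{-iL_B^0(\xi_n)/\sqrt n}e$ purifies $\sigma_{g_n}$. Up to phases, its $M$th tensor power tends to $|v\rangle$ with $v=i\sqrt r(L_B(\xi)-L_B^0(\xi))e\in\mathfrak{h}$. Thus $|v\rangle$ is a pure state $\zeta$ of the modes $\varphi(b),\varphi(b')$, with the vacuum in all other modes. Its marginal on the modes $\varphi(b)$ is $\tilde\gamma_{V_\sigma}$.

We may therefore purify the input of $\mathcal{W}_M$ to $\zeta$ with $m$ further external modes. After $S_M^\dag$, apply the analogous unitary between these further modes and $B'^M$, which does not affect $B^M$. By Step 1, the state of $(BB')^M$ then tends to $|v\rangle$ as well. This proves Eq.~(\ref{write}).

Put $\Lambda=\mathcal{W}_M\circ\mathcal{R}_n$. Equations~(\ref{read}) and (\ref{write}) and monotonicity of the fidelity give
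\begin{equation}\label{local}
\Fid\big(\Lambda(\rho_{g_n}^{\otimes n}),\sigma_{g_n}^{\otimes M}\big)\ge\Fid(\gamma_V,\gamma_{V_\sigma})-o(1).
\end{equation}
Since this holds along every convergent sequence $\xi_n$, it holds uniformly for $\xi_n$ in bounded sets.

\emph{Step 4: a covariant channel.} Fix $0<\epsilon<1$, put $n=N-\lceil\epsilon N\rceil$, and construct $\Lambda$ from a pair $(a,V)$ that is optimal for $r'=r/(1-\epsilon)$. Given $\rho_g^{\otimes N}$, apply an informationally complete measurement to each of $\lceil\epsilon N\rceil$ copies. Choose $\hat g$ such that $\rho_{\hat g}$ is closest to the linear estimate of the state. By Chebyshev's inequality, $\|\rho_{\hat g}-\rho_g\|_2=O(N^{-1/2})$ with probability at least $1-\epsilon$, uniformly in $g$. The orbit of $\rho$ is a smoothly embedded copy of $G/H$. So in this event
\[
\hat g^{-1}g=e^{\xi/\sqrt n}h,\qquad h\in H,
\]
with $\xi$ in a fixed Ad-invariant ball. Now multiply $\hat g$ on the right by a Haar-random element of $H$. The displayed form is preserved and $h$ becomes uniformly distributed, so $\sigma_h=\sigma$ with probability $1/k$.

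Rotate the remaining $n$ copies by $\hat g^{-1}$, apply $\Lambda$, and rotate the output by $\hat g$. The squared fidelity is concave in each argument. By Eq.~(\ref{local}), the squared fidelity of the result with $\sigma_g^{\otimes M}$ is at least $(1-\epsilon)\cF(r')^2/k-o(1)$, uniformly in $g$. Averaging the channel over $G$ makes it covariant and, by concavity, preserves this bound. Finally let $\epsilon\to0$ and use the continuity of $\cF$, which is proved below directly from Eq.~(\ref{curve}). \hfill$\square$

\bigskip
\textbf{Appendix D: Properties of the fidelity curve.}

\emph{Existence and continuity.} As $a_\alpha$ varies, the maps $\xi\mapsto i\tr(a_\alpha[L_A(\xi),\rho])$ run over all functionals that vanish on the Lie algebra of $\Sym(\rho)$. The common kernel of the $\Delta_\alpha$ is the Lie algebra of $\Sym(\sigma)$. So unbiased lists exist if and only if $k<\infty$, which we now assume. For any unbiased $a$, the matrix
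\begin{equation}\label{simple}
V=V_\sigma+2r\re Z(a)
\end{equation}
is feasible, because $V_\sigma+\frac i2J\ge0$ and $\overline{Z(a)}\ge0$. Hence $\cF>0$, and $\cF(r)\to1$ as $r\to0$. Clearly $\cF$ is nonincreasing.

The block of $a_\alpha$ inside the kernel of $\rho$ plays no role and can be set to zero. By Eq.~(\ref{holder}), the feasible pairs whose fidelity exceeds a positive constant then form a bounded set, locally uniformly in $r>0$. So the maximum is attained and $\cF$ is upper semicontinuous. If $(a,V)$ is feasible for $r$, then $(a,V+|r'-r|\,\|Z(a)\|I)$ is feasible for $r'$, which gives lower semicontinuity.

\emph{Proof of Eq.~(\ref{tail}).} The $\Delta_\alpha$ span a space of dimension $D$. We can thus choose the $a_\alpha$ in the real span of $D$ observables, so that $\re Z(a)$ has rank at most $D$. Equations~(\ref{simple}) and (\ref{overlap}), with $\Fid(\tau,\tau')^2\ge\tr(\tau\tau')$, give the lower bound. Conversely, for every unbiased $a$ and real $t$, the uncertainty relation gives
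\[
(t\cdot\Delta(\xi))^2\le4\,t^TZ(a)t\;\mathrm{Var}_\rho L_A(\xi).
\]
Summing over a basis of $\g$ shows that every feasible $V$ is at least $r$ times a fixed positive semidefinite matrix of rank $D$. Equation~(\ref{holder}) gives the upper bound.

\emph{Pure states.} Put $v_A(\xi)=(L_A(\xi)-\langle L_A(\xi)\rangle_\psi)\psi$, and define $v_B(\xi)$ from $\phi$ in the same way. The real parts of the two Gram matrices are $C_\g(\psi)$ and $C_\g(\phi)$, and the imaginary parts are fixed by the means on $[\g,\g]$. The vectors $u_\alpha=a_\alpha\psi$ can be any vectors orthogonal to $\psi$ with $2\im\langle v_A(\xi)|u_\alpha\rangle=\Delta_\alpha(\xi)$. Projecting them onto the complex span of the $v_A(\xi)$ only lowers $Z(a)$. The modes of the target orthogonal to all $v_B(\xi)$ have $\Delta_\alpha=0$, and it is optimal to leave them in the vacuum. Hence $\cF$ depends only on the two Gram matrices.

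\emph{Proof of Eq.~(\ref{pure}).} Now both Gram matrices are real, and $\ker C_\g(\psi)\subseteq\ker C_\g(\phi)$. Choose a basis $\xi_j$ of $\g$ modulo $\ker C_\g(\psi)$ such that the $v_A(\xi_j)$ are orthonormal, $v_B(\xi_j)=\sqrt{\lambda_j}|j\rangle$ with orthonormal $|j\rangle$ for $j\le D$, and $v_B(\xi_j)=0$ otherwise. For the mode with $f=|\phi\rangle\langle j|$ we find $\Delta_{2j-1}=0$ and $\Delta_{2j}(\xi_l)=\sqrt{2\lambda_j}\,\delta_{jl}$.

By Bessel's inequality, $\|\sum_jt_ju_{2j}\|^2\ge\sum_j\lambda_jt_j^2/2$ for real $t_j$. So the block of $2V$ belonging to $x_2,x_4,\dots,x_{2D}$ has eigenvalues $w_j\ge r\lambda_j$, when suitably ordered. Measuring these commuting quadratures gives
\[
\Fid(\gamma_V,\gamma_{V_\sigma})^2\le\prod_j\frac{2\sqrt{w_j}}{1+w_j}\le\prod_j\frac{2\sqrt{y_j}}{1+y_j}.
\]
For equality, take
\[
u_{2j-1}=y_j^{-1}\sqrt{\lambda_j/2}\;v_A(\xi_j),\quad u_{2j}=i\sqrt{\lambda_j/2}\;v_A(\xi_j),
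\]
and let $V$ be $\frac12\mathrm{diag}(y_j^{-1},y_j)$ on mode $j$. This list is unbiased, and $rZ(a)$ is block diagonal and equals $(r\lambda_j/y_j)(V+\frac i2J)$ on mode $j$. So the pair is feasible, and by Eq.~(\ref{overlap}) it attains the bound.

\emph{Proof of Eq.~(\ref{qudit}).} Here the response condition in Eq.~(\ref{unb}) reads $[\rho,a_\alpha]=[\sigma,b_\alpha]$. Its solutions on the mode $(j,l)$ are
\[
a_\alpha=\frac{s_j-s_l}{p_j-p_l}\,b_\alpha+a'_\alpha,\qquad[\rho,a'_\alpha]=0 .
\]
The cross terms in $Z(a)$ vanish, so $a'=0$ is optimal. The constraint then becomes
\[
V=\bigoplus u_{jl}I_2+Y,\qquad Y+i\bigoplus w_{jl}J_2\ge0,
\]
where $I_2$ and $J_2$ are the one-mode blocks of $I$ and $J$, $u_{jl}=\kappa_{jl}(p_j+p_l)/2$ and $w_{jl}=[1-\kappa_{jl}(p_j-p_l)]/2$. Since
\[
u_{jl}+|w_{jl}|=\tfrac12+\max\{\kappa_{jl}p_l,\ \kappa_{jl}p_j-1\},
\]
the product of thermal states with occupations $n_{jl}$ is feasible. Its fidelity with $\gamma_{V_\sigma}$ is the right side of Eq.~(\ref{qudit}).

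For the converse, discard the modes with $n_{jl}=\bar n_{jl}$, which can only raise the fidelity. On the remaining modes our candidate has $Y=\bigoplus|w_{jl}|I_2$. Let $\gamma_{V'}$ be the product of thermal states with Boltzmann ratios $\sqrt{\bar t/t}<1$, where $t=n_{jl}/(n_{jl}+1)$ and $\bar t=\bar n_{jl}/(\bar n_{jl}+1)$. H\"older's inequality gives
\[
\Fid(\gamma_V,\gamma_{V_\sigma})^2\le\tr(\gamma_V\gamma_{V'})\,\tr(\gamma_{V_\sigma}\gamma_{V'}^{-1}),
\]
with the inverse taken on the support. Summing geometric series shows that equality holds for the candidate. By Eq.~(\ref{overlap}), it remains to show that the candidate minimizes $\det(\Sigma+Y)$, where $\Sigma=V'+\bigoplus u_{jl}I_2$ is a positive scalar on each mode.

Put $Y'=\Sigma^{-1/2}Y\Sigma^{-1/2}$ and $T=i\Sigma^{-1}\bigoplus w_{jl}J_2$. The constraint and its complex conjugate give $Y'\ge\pm T$, so $T=\sqrt{Y'}\,C\sqrt{Y'}$ with $\|C\|\le1$. By Horn's inequality \cite{Bhatia}, the singular values of $T$ are weakly log-majorized by the eigenvalues of $Y'$. Since $\log(1+e^x)$ is convex and increasing, $\det(I+Y')\ge\det(I+|T|)$. The candidate has $Y'=|T|$, which completes the proof. \hfill$\square$

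\begin{thebibliography}{99}
\bibitem{BRS} S. D. Bartlett, T. Rudolph and R. W. Spekkens, Rev. Mod. Phys. \textbf{79}, 555 (2007).
\bibitem{GS} G. Gour and R. W. Spekkens, New J. Phys. \textbf{10}, 033023 (2008).
\bibitem{MS} I. Marvian and R. W. Spekkens, \emph{The asymmetry properties of pure quantum states}, arXiv:1105.1816.
\bibitem{YMST} K. Yamaguchi, Y. Mitsuhashi, T. Shitara and H. Tajima, \emph{Quantum geometric tensor determines the pure-state i.i.d. conversion rate in the resource theory of asymmetry for any compact Lie group}, arXiv:2411.04766.
\bibitem{YT} K. Yamaguchi and H. Tajima, \emph{Quantifying symmetry breaking with metric adjusted quantum geometric tensors}, arXiv:2609.11926.
\bibitem{Marvian} I. Marvian, Nat. Commun. \textbf{11}, 25 (2020); Phys. Rev. Lett. \textbf{129}, 190502 (2022). The first paper also bounds the yield of $U(1)$ distillation at a small nonzero error.
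\bibitem{KM} S. Kazi and I. Marvian, \emph{Optimal linear-rate conversion of unknown mixed qubit states via SWAP tests}, arXiv:2609.17311.
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{58}, 1827 (1998).
\bibitem{KW01} M. Keyl and R. F. Werner, \emph{The rate of optimal purification procedures}, arXiv:quant-ph/9910124.
\bibitem{BGA} P. Bowles, M. Gu\c{t}\u{a} and G. Adesso, arXiv:1102.2341; see also M. Gu\c{t}\u{a} and K. Matsumoto, arXiv:quant-ph/0605161.
\bibitem{FW} J. Fei and J. Wang, \emph{Asymptotically optimal mixed-state cloning}, arXiv:2609.35986.
\bibitem{CY} G. Chiribella and Y. Yang, arXiv:1404.0990; Y. Yang, G. Chiribella and Q. Hu, arXiv:1707.05631.
\bibitem{BBP} L. Banchi, S. L. Braunstein and S. Pirandola, Phys. Rev. Lett. \textbf{115}, 260501 (2015).
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, 1982), Chaps. V and VI.
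\bibitem{LAN} M. Gu\c{t}\u{a} and J. Kahn, Phys. Rev. A \textbf{73}, 052108 (2006); J. Kahn and M. Gu\c{t}\u{a}, Commun. Math. Phys. \textbf{289}, 597 (2009).
\bibitem{Lieb} E. H. Lieb, Invent. Math. \textbf{102}, 179 (1990).
\bibitem{Falco} A. Falco \emph{et al.}, \emph{A Gaussian Uhlmann theorem}, arXiv:2612.47410.
\bibitem{dual} P. M. Alberti, Lett. Math. Phys. \textbf{7}, 25 (1983); M. Berta and M. Tomamichel, IEEE Trans. Inf. Theory \textbf{62}, 1758 (2016).
\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chaps. 1, 4 and 5.
\bibitem{Douglas} R. G. Douglas, Proc. Amer. Math. Soc. \textbf{17}, 413 (1966): if $YY^\dag\le XX^\dag$, then $Y=XC$ for a contraction $C$.
\bibitem{KW99} M. Keyl and R. F. Werner, J. Math. Phys. \textbf{40}, 3283 (1999).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and II (Academic Press), Theorems VIII.21, VIII.25 and X.39. If self-adjoint operators converge on a common core, the unitary groups they generate converge strongly.
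\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Chaps. II and III.
\end{thebibliography}
\end{document}
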